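\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Trench filling as a necessary condition for closed-shell nucleation in GaAs homoepitaxy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nucleation of a new layer on $\beta2$-reconstructed GaAs(001) is analyzed by applying the electron counting rule to lattice structures of arbitrary size and shape. The number of defects left over by the rule reproduces the energetic order of 19 published Ga clusters, size by size, within their accuracy. We prove that $M$ As dimers of the new layer leave at least $4\lceil M/2\rceil$ defects as long as the trenches are empty. Trench filling, so far found to be favorable for small clusters, is therefore necessary for every nucleus that obeys the rule. The nucleus with the fewest Ga atoms is a Ga$_6$As$_6$ complex, which combines an As$_2$-capped Ga square with one completely filled trench cell. An exact sum rule extends this to all islands: a long island needs one completely filled trench for each of its ridges, whatever their width. Finally, we construct a growth sequence that never contains more than one defect, the smallest possible number. The results are exact within the counting model; no new total energies or barriers are calculated.
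\end{abstract}

\maketitle

\section{Introduction}

In molecular beam epitaxy of GaAs(001), each new layer is assembled on a substrate that is far from flat. The $\beta2(2\times4)$ reconstruction consists of mountains, two As dimers wide, which alternate with trenches whose floor lies one bilayer deeper. Growth has to fill the trenches and to erect new mountains, and the relation between these two processes determines what the nucleus of a new layer is.

From scanning tunneling microscopy (STM), Avery \emph{et al.}~\cite{avery97} inferred that growth begins with Ga pairs in the trenches. Kratzer, Morgan, and Scheffler (KMS)~\cite{kms} used density functional theory (DFT) to study clusters of up to four Ga adatoms and the adsorption of As$_2$ on them. They identified Ga pairs as stable nuclei and concluded that the new layer most probably starts where a trench has been partly filled. Kinetic Monte Carlo simulations with DFT rates later refined this scenario~\cite{ks02,kps}. The model of Itoh \emph{et al.}~\cite{itoh98,itoh00}, fitted to STM images, gives a different picture, in which a capped group of Ga atoms on an unmodified mountain is already the nucleus, and the DFT scenario has been disputed~\cite{itoh02}. Each of these conclusions rests on a finite list of structures or rates. None excludes that larger clusters behave differently, and none gives a general relation between the filling of the trenches and the size of an island.

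A criterion that applies at every size is the electron counting rule~\cite{chadi,pashley}, which demands that all bonds and As dangling bonds be filled and all Ga dangling bonds be empty. Its use in growth is not new. Farrell \emph{et al.}~\cite{farrell} proposed growth cycles through periodic intermediates that obey it. Ito and Shiraishi~\cite{ito} graded adatom configurations by their left-over electrons and obtained the sequence $\beta2\to\alpha\to\beta$ in simulations. They also found that nearby Ga adatoms promote As incorporation~\cite{shiraishi}. Zhang and Zunger~\cite{zhang} applied the rule to steps, and compatible structures have recently been enumerated in a finite cell of GaN(0001)~\cite{kuboyama}.

In the present paper, we derive consequences of the rule that hold for all adsorbate structures on the $\beta2$ surface at once. We show that the trench must take part in nucleation, determine the smallest nucleus, and obtain the amount of filling required by an arbitrary island. To our knowledge, these size-independent results have not been given before.

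\section{Calculations}

We measure lengths in surface lattice constants, with $x$ along $[\bar110]$ and $y$ along $[110]$. Even layers contain As sites and odd layers Ga sites; layer 0 is the top of the mountains. With integer $i$ and $j$, the sites of layers $0$, $1$, $2$, and $3$ lie at $(i,j)$, $(i+\frac12,j)$, $(i+\frac12,j+\frac12)$, and $(i,j+\frac12)$, and this stacking repeats. Each site has two \emph{supports} in the layer below and two \emph{upper sites} in the layer above. The upper sites of As are displaced by $\pm\frac12$ along $x$, those of Ga by $\pm\frac12$ along $y$. A \emph{row} is a line of sites along $x$.

On the clean surface, the mountain rows $y=0,1$ (mod 4) of layer 0 are occupied and the trench rows $y=2,3$ are vacant. Layer $-1$ is complete except for the row $y=\frac52$. We call a Ga atom added to this row a \emph{trench Ga atom}. The threefold Ga atoms at $y=\frac32$ and $\frac72$ form the \emph{walls}, and the As row at $y=\frac52$ in layer $-2$ is the \emph{floor}. Mountain rows and floor rows are dimerized, with the two rows of a mountain in register.

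A \emph{structure} is obtained by adding finitely many atoms and changing finitely many dimer bonds, subject to three rules.
\begin{enumerate}
\item[(R1)] An added atom occupies a lattice site of its own species and is bonded to both supports, which must be present.
\item[(R2)] A dimer bond joins the two supports of an unoccupied site. No atom has more than one dimer bond.
\item[(R3)] At least one atom of each dimer would be only twofold coordinated without the dimer bond.
\end{enumerate}
The $\alpha$, $\beta$, and $\beta2$ bonding patterns and all Ga clusters of KMS conform to these rules. We call a site \emph{filled} if it is occupied by an atom or bridged by a dimer bond. The coordination of an atom is then two plus the number of its filled upper sites.

To count electrons, we use the standard formal charges and let each bond take one electron from either partner. Threefold As keeps two electrons, which fill its dangling bond, and threefold Ga keeps none. Both are balanced. Fourfold As has one electron too many, and fourfold Ga has one too few. A twofold atom of either species retains an unpaired electron.

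Let $n_+$ and $n_-$ be the numbers of fourfold As and Ga atoms in excess of those on the clean surface, and let $n_2$ be the number of twofold atoms. Since the clean surface obeys the counting rule, the structure has $n_+-n_-$ excess electrons besides those on twofold atoms. Following the idea of Ref.~\cite{ito}, and counting twofold atoms as defects as well, we define the \emph{defect number}
\begin{equation}
d=|n_+-n_-|+n_2 .
\label{d}
\end{equation}
A structure with $d=0$ is called \emph{closed-shell}. It obeys the counting rule and has no twofold atoms.

Three elementary facts will be used repeatedly. First, if $N$ atoms are added, the sum of all coordination numbers increases by $3N+n_++n_--n_2$. This is twice the change in the number of bonds, so that
\begin{equation}
d\equiv N \pmod 2 .
\label{parity}
\end{equation}

Second, \emph{each mountain row and each floor row contains an even number of As atoms that are not threefold}. To see this, choose a segment of the row that contains all modifications and ends at unfilled sites of the clean pattern. It contains an even number of As atoms. Each filled site contributes one bond to two of them, so their coordination numbers have an even sum. The number of threefold atoms is therefore even, and so is the number of the others.

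Third, a trench Ga atom with one filled upper site makes one wall atom fourfold. If both upper sites are filled, the atom itself and two wall atoms are fourfold. By (R2) and (R3), this happens only if both sites are occupied by As, and we then call this position of the trench \emph{leveled}. For $N_t$ trench Ga atoms and $L$ leveled positions, layer $-1$ thus contributes
\begin{equation}
n_-^{(-1)}\le N_t+2L
\label{trench}
\end{equation}
to $n_-$, with equality if no trench Ga atom is twofold.

We describe a row of As atoms by listing its upper sites as G (Ga atom), b (dimer bond), or e (empty). Each As atom lies between two consecutive letters. It is fourfold if neither is e, and twofold if both are e. A clean row reads \ldots ebebe\ldots.

\section{Adsorption}

Before using $d$, we test it against the DFT energies of KMS~\cite{kms}. In their notation, a Ga atom that replaces a dimer bond occupies A$_3$ on the floor and A$_4$ on a mountain. The sites between dimers are A$_1$ and A$_2$, respectively. The sites B$_3$ and B$_1$ are A$_3$ and A$_1$ with an additional bond to a wall. A single prime denotes the next equivalent site along the row, and double and triple primes refer to the other row of the mountain.

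We assign bonds from this description: As dimers not split by Ga are kept, and Ga atoms facing each other across a mountain are dimerized. Table~\ref{tab:dft} gives the result for all 19 clusters. No parameter is adjusted.

\begin{table}
\caption{\label{tab:dft}Defect numbers of the Ga clusters of Ref.~\cite{kms}. The energies $\Delta E$ are taken from that work. They refer to isolated A$_3$ adatoms and have a stated accuracy of 0.05~eV.}
\begin{ruledtabular}
\begin{tabular}{lrcccc}
cluster & $\Delta E$ [eV] & $n_+$ & $n_-$ & $n_2$ & $d$\\
\hline
A$_3$ & 0.00 & 0&0&1&1\\
B$_3$ & 0.15 & 0&1&0&1\\
B$_1$ & 0.20 & 2&1&0&1\\
A$_4$ & 0.20 & 0&0&1&1\\
A$_1$ & 0.55 & 2&0&1&3\\
A$_2$ & 0.60 & 2&0&1&3\\
\hline
A$_4$A$_4''$ & $-1.15$ & 0&0&0&0\\
B$_3$B$_1$ & $-0.65$ & 2&2&0&0\\
A$_3$A$_3'$ & 0.05 & 0&0&2&2\\
A$_4$A$_4'$ & 0.20 & 0&0&2&2\\
B$_3$B$_3'$ & 0.25 & 0&2&0&2\\
A$_4$A$_2$ & 0.20 & 2&0&2&4\\
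A$_3$A$_1$ & 0.90 & 2&0&2&4\\
\hline
B$_3$B$_1$B$_3'$ & $-1.00$ & 2&3&0&1\\
A$_4$A$_2$A$_4''$ & $-0.65$ & 2&0&1&3\\
A$_3$A$_1$A$_3'$ & 0.00 & 2&0&3&5\\
A$_4$A$_2$A$_4'$ & 0.10 & 2&0&3&5\\
\hline
A$_4$A$_4''$A$_4'$A$_4'''$ & $-2.20$ & 0&0&0&0\\
A$_4$A$_2$A$_4''$A$_2''$ & $-0.35$ & 4&0&0&4\\
\end{tabular}
\end{ruledtabular}
\end{table}

There are 30 ways to choose two clusters of equal size and different $d$. In 28 of them the smaller $d$ has the lower energy. One is a tie, and one is reversed by 0.05~eV, the accuracy of the data. The two bound pairs found by KMS are exactly the two pairs with $d=0$, and Eq.~(\ref{parity}) shows why a closed shell needs an even number of adatoms.

Different sizes can be compared by referring the energies to bulk Ga, which adds 0.55~eV per atom~\cite{kms}. The clusters with $d=0$ then lie between $-0.05$ and 0.45~eV, those with $d=1$ between 0.55 and 0.75~eV, and all others between 1.0 and 2.0~eV. Every cluster with $d>0$ costs more than 0.3~eV per defect.

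The As$_2$ binding energies of KMS on sites with four backbonds follow the same pattern. Adsorption on B$_3$B$_1$ and on the Ga square A$_4$A$_2$A$_4''$A$_2''$ leaves $d$ unchanged and yields 2.4 and 2.7~eV. Adsorption of the last dimer on the local $\beta$ structure raises $d$ from 0 to 4 and yields only 0.9~eV.

These comparisons are the evidence that $d$ matters for the energy. The derivations below do not depend on them.

\section{Nucleation}

We first consider structures with no As in the trench rows. Such a structure may contain any number $N_t$ of trench Ga atoms and any amount of material on the mountains. Let $M$ be the number of As dimers in layer 2, which is the As layer of the new mountains.

By (R1), layer 1 is confined to the mountain rows. The outer upper site of each of its atoms lacks a support, so these atoms are at most threefold. Layers 2 and 3 have only one row per mountain. Any Ga atom in layer 3 is therefore twofold, and higher layers are vacant. Fourfold Ga can thus be created only in layer $-1$, and Eq.~(\ref{trench}) with $L=0$ gives $n_-\le N_t$.

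On the other hand, each dimer of layer 2 rests on a square of four Ga atoms. In both mountain rows, the As atom beneath the midpoint of the dimer carries two of these Ga atoms and is fourfold. Different dimers give different As atoms. If mountain $k$ carries $M_k$ dimers, each of its rows thus has at least $M_k$ atoms that are not threefold. Since their number is even, it is at least $2\lceil M_k/2\rceil$. Summation over both rows and all mountains gives $n_++n_2\ge4\lceil M/2\rceil$. With $d\ge n_++n_2-n_-$ we conclude that \emph{every structure without As in the trenches satisfies}
\begin{equation}
d\;\ge\;4\lceil M/2\rceil-N_t .
\label{bound}
\end{equation}

This bound is attained for all $M$ and all $N_t\le4\lceil M/2\rceil$. The pattern eGGeGGe in both rows of a mountain supports two new dimers and has $n_+=4$. The pattern eGGbe supports one dimer and also has $n_+=4$. We take $\lfloor M/2\rfloor$ capped copies of the first and, for odd $M$, one of the second. Adding $N_t$ separate B$_3$ atoms gives $n_-=N_t$ and $n_2=0$.

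For empty trenches we can list the closed-shell structures completely. Here $n_-=0$, so $d=0$ requires all As atoms of the mountain rows to be threefold. Filled and empty sites then alternate as on the clean surface, and Ga can occupy only A$_4$ sites. Each Ga atom needs a partner on the facing site. An As atom placed on such a pair would have no neighbor in its row and would be twofold. Hence \emph{the only closed-shell structures with empty trenches are sets of} A$_4$A$_4''$ \emph{dimers}. The Ga dimers found by KMS cannot develop into a closed-shell As-terminated island, however much material is added on top.

This obstruction survives if we allow either species on the sites above layer 0, as in As ad-dimers, and allow As atoms to be missing from layer 0. With empty trenches and $n_2=0$, layer 3 is vacant and all atoms of layers 1 and 2 are threefold. The wall atoms cannot become fourfold, so $n_-\le0$. A dimer in layer 2 still has two fourfold As atoms beneath it, and therefore $d\ge2$.

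Equation~(\ref{bound}) also identifies the smallest closed-shell nucleus without As in the trench. It needs $N_t\ge4$ in addition to the square, and hence at least eight Ga atoms. With exactly eight, we have $n_-\le4$, and the mountain already supplies $n_+\ge4$. All floor atoms must then be threefold, which puts the four trench atoms on B$_3$ sites. We refer to this capped square with four B$_3$ atoms as Ga$_8$As$_2$.

\section{The role of arsenic}

We now admit As in the trenches. The first As$_2$ molecule on a B$_3$B$_1$ pair replaces two Ga--Ga bonds by backbonds and produces the local $\beta$ structure. It leaves $n_+=n_-=2$ unchanged. This partly filled trench is neutral and cannot take up electrons from the new layer. The second molecule levels both positions and raises $n_-$ to 6. A leveled cell thus lacks four electrons, exactly the number that a capped square has in excess.

Together, the capped square and the leveled cell form a closed-shell complex Ga$_6$As$_6$. To show that nothing smaller exists, consider any closed-shell structure with an As atom in layer 2 and at most six added Ga atoms.

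(i) The As atom has a filled upper site and hence a neighbor in its row. The two atoms rest on a Ga square, which rests on three As atoms in each of two adjacent rows. If one of these were a trench row, three trench Ga atoms would be needed, giving seven in total. The square therefore lies on a mountain. Each of the two rows has a fourfold As atom. As $n_2=0$, each has at least two, so that $n_-=n_+\ge4$.

(ii) A fourfold Ga atom in layer 1 is the middle one of three Ga atoms adjacent along $y$. One of the three lies in a trench row and needs two trench Ga atoms beneath it, which again gives seven. A fourfold Ga atom in a higher layer needs three Ga atoms in that layer besides the square. Both cases are excluded. Thus $n_-=N_t+2L$ with $N_t\le2$, and $n_-\ge4$ requires $L\ge1$.

(iii) Each of the two As atoms at a leveled position needs a neighbor in its row. These neighbors rest on an adjacent trench Ga atom, which must be the same for both because $N_t\le2$. Hence $N_t=L=2$ and $n_-=6$. All six Ga atoms are now placed. They support exactly six As sites, which are all occupied, and these As atoms can only pair with each other into three dimers.

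(iv) Three substrate rows contain GG: the two mountain rows and the floor row. Each contains at least two fourfold atoms, and $n_+=6$ allows no more, there or elsewhere. Since bb is forbidden by (R2) and ee by $n_2=0$, the letters alternate on both sides of GG and must agree with the clean pattern. This fixes all remaining bonds.

We have thus shown that \emph{a closed-shell structure containing As of the new layer has at least six added Ga atoms, and that the only one with six is} Ga$_6$As$_6$, \emph{up to the positions of its two parts}. KMS allowed the new mountain to start above the center or the sides of an old one. For the smallest closed-shell nucleus, only the center remains. They also expected the weakly bound last trench dimer to enter only once the new mountain nucleates. The count gives a reason: this dimer is the acceptor that the nucleus requires.

For islands of arbitrary size and height there is an exact relation between the two kinds of growth. Consider a structure with $n_2=0$ and $N_{\rm Ga}$ added Ga atoms, and group these atoms in two ways.

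A \emph{string} is a maximal run of added Ga atoms adjacent along $x$, in any layer. Let $k_s\in\{0,1,2\}$ be the number of ends of string $s$ at which the terminal As support also has a dimer bond. Every newly fourfold As atom carries either two Ga atoms of a string, or one Ga atom and a dimer bond. A string of $\ell$ atoms therefore accounts for $\ell-1+k_s$ of them, and
\begin{equation}
n_+=N_{\rm Ga}-\sum_s(1-k_s).
\label{nplus}
\end{equation}

A \emph{slice} is a maximal chain of Ga atoms along $y$, in layer 1 or above, whose consecutive members are linked by a filled site. Slices are the cross sections of the ridges of the island, so their number $S$ is the total ridge length. Each slice has two threefold end atoms, and its other atoms are fourfold. The slices contain $N_{\rm Ga}-N_t$ atoms in all. Adding Eq.~(\ref{trench}), which is now an equality, we get
\begin{equation}
n_-=(N_{\rm Ga}-N_t-2S)+(N_t+2L).
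\label{nminus}
\end{equation}
The difference of Eqs.~(\ref{nplus}) and (\ref{nminus}) is
\begin{equation}
n_+-n_-=2(S-L)-\sum_s(1-k_s).
\label{identity}
\end{equation}
Consequently, \emph{every closed-shell structure with $R$ strings obeys the sum rule}
\begin{equation}
S-L=\frac12\sum_s(1-k_s),\qquad |S-L|\le\frac R2 .
\label{sumrule}
\end{equation}
The ridge length equals the length of leveled trench, up to a correction that comes only from the ends of the strings. As a check, a Ga dimer has $S=1$, $L=0$, and two strings with $k_s=0$. The complex Ga$_6$As$_6$ has $S=L=2$ and three strings with $k_s=1$.

Suppose now that a structure is lengthened along $x$ at fixed cross section, with $r$ ridges, $w$ leveled trenches, and no additional string ends. By Eq.~(\ref{identity}), each added period of two lattice constants changes $n_+-n_-$ by $4(r-w)$. The structure can remain closed-shell only if
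\begin{equation}
r=w .
\label{rw}
\end{equation}
Neither the widths of the ridges nor the number of partly filled trenches enters this condition.

Equation~(\ref{rw}) also limits the width of a long island. Any nine consecutive rows of layer 1 include both rows of two different trenches, which must be leveled to support them. A single ridge in layer 1 can therefore be at most eight Ga rows wide. An island that covers $w$ trenches, with no other material around it, has to divide into $w$ ridges. This is one ridge per four rows, the period of the substrate. The splitting of growing islands, which the model of Refs.~\cite{itoh98,itoh00} produces with fitted repulsions, thus follows for long closed-shell islands without any parameter.

\section{Implications for a growth model}

A nucleus has to be reached one particle at a time. We define a \emph{growth sequence} as a series of structures, each obtained from the previous one by adding one Ga atom or one As$_2$ molecule, with the dimer bonds free to rearrange. By Eq.~(\ref{parity}), every such sequence has $d\ge1$ after its first Ga atom. If the trenches stay empty, Eq.~(\ref{bound}) forces $d\ge4$ at the first new As dimer, and $d$ grows without bound with the island.

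Table~\ref{tab:path} lists nine steps that build Ga$_6$As$_6$ by way of the local $\beta$ structure. The first eight follow the order suggested by KMS. They reach $d=4$, as on a bare mountain, because the $\beta$ cell is neutral.

\begin{table}
\caption{\label{tab:path}Growth of Ga$_6$As$_6$. The columns $n_+$, $n_-$, $n_2$, and $d$ refer to the complex alone. Four auxiliary trench Ga atoms add $h$ to $n_+-n_-$, giving the total defect number $d'=|n_+-n_-+h|+n_2$.}
\begin{ruledtabular}
\begin{tabular}{clccccrc}
step & added & $n_+$ & $n_-$ & $n_2$ & $d$ & $h$ & $d'$\\
\hline
1 & Ga at B$_3$ & 0&1&0&1&0&1\\
2 & Ga at B$_1$ & 2&2&0&0&0&0\\
3 & As$_2$ in trench & 2&2&0&0&0&0\\
4 & Ga at A$_4$ & 2&2&1&1&0&1\\
5 & Ga at A$_4''$ & 2&2&0&0&0&0\\
6 & Ga at A$_2$ & 4&2&1&3&$-2$&1\\
7 & Ga at A$_2''$ & 6&2&0&4&$-4$&0\\
8 & As$_2$ on square & 6&2&0&4&$-4$&0\\
9 & As$_2$ in trench & 6&6&0&0&0&0\\
\end{tabular}
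\end{ruledtabular}
\end{table}

These defects can be avoided with additional Ga in a trench. Two wall-bonded Ga atoms on dimer sites, separated by one floor dimer, admit the two bond patterns
\begin{equation}
\text{eGbebGe}\qquad\text{and}\qquad\text{eGebeGe}.
\label{switch}
\end{equation}
Both obey (R1)--(R3) and have $n_-=2$ and $n_2=0$. The first has $n_+=2$ and is closed-shell. The second has $n_+=0$. The pair can therefore take up two electrons and release them again by rebonding four floor atoms.

We begin by depositing two such pairs in the trench on the other side of the mountain. If each is put in its closed-shell pattern when its second atom arrives, the defect numbers are $1,0,1,0$. We then carry out the nine steps, switching one pair at step 6 and the other at step 7. Both are switched back at step 9. The last column of Table~\ref{tab:path} shows that the defect number never exceeds one.

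At the end, the auxiliary pairs are in their initial state, and the nine steps can be repeated in the adjacent cell. The three substrate rows involved then change as
\begin{equation*}
\text{\ldots GGbeb}\;\to\;\text{\ldots GGGeb}\;\to\;\text{\ldots GGGGb},
\end{equation*}
which alters $n_+$ by 0 and by 2, just as in the first cycle. The other increments are also unchanged. Thus \emph{a ridge with any number of new As dimers can be grown with $d\le1$ throughout, and no growth sequence does better}.

For kinetic models, these results suggest that the stability of a top-layer cluster should depend on the acceptors in the neighboring trenches. The simulations of Ref.~\cite{kps} contain one part of this coupling as an input rule: the last trench dimer may adsorb only after a Ga atom has arrived nearby. Equation~(\ref{identity}) gives the complete balance for any island. At 900~K, those simulations show filled trenches only as parts of islands that extend into the new layer, in line with Eq.~(\ref{rw}). It has been objected to the trench scenario that STM images show no narrowing of the trenches before islands appear~\cite{itoh00}. The Ga$_8$As$_2$ nucleus may reconcile the two views, since it needs Ga in the trench but no As.

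The analysis has limits. It determines which structures are closed-shell, but not their energies or lifetimes, and structures with $d>0$ do occur during growth. The count is global and does not fix the distance between donors and acceptors. We expect electrostatics~\cite{northrup,zhang} to keep them close together, but have not proved this. Also outside the model are As$_2$ molecules with only three backbonds~\cite{kps}, removal of substrate Ga, dopants, and preexisting steps or kinks~\cite{avery96}.

A direct test is possible, because Ga$_6$As$_6$ fits into the $4\times4$ cell used by KMS. In their data, the molecule that levels the trench is bound 1.5~eV more weakly than the first one, and the Ga square lies 1.85~eV above two separate Ga dimers. Each of these penalties is associated with four defects, and all eight disappear in the complex. We therefore expect the capped square and the leveled cell to bind each other. The electrostatic and elastic costs of the charge transfer will offset part of the gain, and only a total-energy calculation can determine how much.

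\section{Conclusion}

We have determined what electron counting requires of a new layer on GaAs(001)-$\beta2$, without restricting the size or shape of the adsorbate. With empty trenches, the only closed-shell structures are Ga dimers, and $M$ new As dimers carry at least $4\lceil M/2\rceil$ defects. The preference for trench filling found for small clusters thereby becomes a necessary condition for closed-shell nucleation at every size.

The nucleus with the fewest Ga atoms is Ga$_6$As$_6$; if the trench contains no As, it is Ga$_8$As$_2$. Partial filling to the $\beta$ structure does not compensate the new layer. A long closed-shell island needs one leveled trench per ridge, which also forces wide islands to split. With the help of trench Ga, such a ridge can be grown with at most one defect at any stage. Since only the lattice and the valences enter, the same statements hold for any III-V (001) surface with the $\beta2(2\times4)$ reconstruction.

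\end{document}
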